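\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{Tr}}
\def\trace{\operatorname{trace}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[Traces of matrices and vanishing of Ext]{Traces of matrices\\ and vanishing of Ext modules}
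\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the freeness criteria of Kimura, Otake and Takahashi, which imply the Auslander--Reiten conjecture for Cohen--Macaulay normal rings.
It rests on the \v{C}ech complex of a regular sequence and the identity $\trace(AB)=\trace(BA)$.
No completion or duality theory is used, and the ring need not be Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

The {\em Auslander--Reiten conjecture} \cite{AR}, read over a commutative noetherian ring $R$, predicts that a finitely generated module $M$ with $\Ext_R^{>0}(M,M\oplus R)=0$ is projective.
Huneke and Leuschke \cite{HL} proved it for excellent Cohen--Macaulay normal domains containing $\mathbb{Q}$, and Araya \cite{Ar} for Gorenstein normal rings.
Kimura, Otake and Takahashi \cite{KOT} settled it for all Cohen--Macaulay normal rings by means of the following theorem.
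Here $M^\ast=\Hom_R(M,R)$, and $\tr M$ is the Auslander transpose of $M$.

\begin{thm}[{\cite[Theorems 3.6 and 3.9]{KOT}}]\label{main}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge2$, and let $1\le n\le d-1$.
A finitely generated $R$-module $M$ with $\pd_{R_\p}M_\p<\infty$ for all primes $\p$ of height at most $n$ is free if one of the following holds.
\begin{enumerate}[\rm(1)]
\item
For some maximal Cohen--Macaulay module $N$ with $\supp N=\spec R$, one has $\Ext_R^i(M,N)=0$ for $1\le i\le d$ and $\Ext_R^j(M^\ast,\Hom_R(M,N))=0$ for $n\le j\le d-1$.
\item
One has $\Ext_R^j(M,M)=0$ for $n\le j\le d-1$, and for some $0\le r\le d+2$ one has $\Ext_R^i(M,R)=0$ for $1\le i\le 2d+1-r$ and $\Ext_R^i(\tr M,R)=0$ for $1\le i\le r$.
\end{enumerate}
\end{thm}

The case $n=1$, $r=0$ is \cite[Theorem 1.2]{KOT}.
The original proof passes to the completion in order to have a canonical module.
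It then combines a theorem on maximal Cohen--Macaulay tensor products, a spectral sequence, local duality, and a freeness criterion proved through trace ideals.
Kimura \cite{K} later extended (2), and the case $N=R$ of (1), to rings satisfying Serre's condition $(\mathrm{S}_2)$.
That proof also passes to the completion.
It works with the terms of a dualizing complex and with an extension of the trace ideal criterion to infinitely generated modules.

The aim of this note is to prove Theorem \ref{main} with none of these tools.
Both parts come from one statement about a matrix, whose proof takes about half a page.

\begin{prop}[Proposition \ref{key}]
Let $(R,\m)$ be a local ring, $N\ne0$ a finitely generated module of depth $t$, and $A$ a nonzero matrix with entries in $\m$.
If $X=\cok A$ is locally free on the punctured spectrum and $\depth(X\otimes_RN)\ge t$, then $\Ext_R^{t+1}(X,\Ker(A\otimes_RN))\ne0$.
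\end{prop}

For (1) we take $A$ to be the dual of the first differential in a minimal free resolution of $M$.
For (2) we take a later differential itself.
The Cohen--Macaulay hypothesis plays no role, and we prove Theorem \ref{main} in a form that does not have it (Theorems \ref{first} and \ref{second}).
Thus Kimura's theorem that the conjecture holds for every normal ring comes with no extra work (Corollary \ref{arc}).
The ideas taken from earlier papers are listed in Remark \ref{compare}.

\begin{conv}
Rings are commutative and noetherian.
Modules are finitely generated, except for the terms and the cohomology of \v{C}ech complexes and modules built from them.
The zero module has infinite depth.
If $F_1\xrightarrow{\partial}F_0\to M\to0$ is a finite free presentation, then $\tr M=\cok\partial^\ast$.
This module is well defined up to projective summands, so $\Ext_R^{>0}(\tr M,R)$ does not depend on the presentation.
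Over a local ring, $\syz^sM$ is the $s$th syzygy in a minimal free resolution of $M$.
\end{conv}

\section{Nonvanishing of an Ext module}

This section contains the main argument.
We first state the textbook facts that the paper relies on; see \cite[Sections 1.2 and 1.3]{BH} and \cite[Lectures 7 and 9]{24}.

\begin{rem}\label{facts}
Let $(R,\m,k)$ be a local ring.
\begin{enumerate}[(1)]
\item
A nonzero module $N$ of depth $t$ has $\Ext_R^t(k,N)\ne0$.
If $0\to W\to W_1\to\cdots\to W_t$ is exact and each $W_i$ has depth at least $t$, then $\depth W\ge t$ by the depth lemma.
\item
If $M$ is nonfree and $p=\pd M<\infty$, then $1\le p\le\dim R$ by the Auslander--Buchsbaum formula, and $\Ext_R^p(M,N)\ne0$ for all $N\ne0$ by Nakayama's lemma.
\item
The \v{C}ech complex of a module $W$ on $\xx=x_1,\dots,x_t\in\m$ is
$$
0\to W\to C^1(W)\to\cdots\to C^t(W)\to0,\qquad C^p(W)=\bigoplus_{i_1<\cdots<i_p}W_{x_{i_1}\cdots x_{i_p}},
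$$
with $W$ in degree $0$.
Its cohomology modules $H_{\xx}^i(W)$ are $R$-linear functors of $W$, and short exact sequences induce long exact sequences of them.
If $\xx$ is $W$-regular, then $H_{\xx}^i(W)=0$ for $i<t$.
\end{enumerate}
\end{rem}

\begin{prop}\label{key}
Let $(R,\m,k)$ be a local ring, $N\ne0$ a module of depth $t$, and $A$ a nonzero $b\times a$ matrix with entries in $\m$.
Put
$$
X=\cok(R^a\xrightarrow{A}R^b),\qquad K=\Ker(N^a\xrightarrow{A}N^b).
$$
If $X$ is locally free on the punctured spectrum and $\depth(X\otimes_RN)\ge t$, then $\Ext_R^{t+1}(X,K)\ne0$.
\end{prop}

\begin{proof}
(1) We first reduce to a statement about $\Ext^1$.
The module $N\oplus(X\otimes N)$ has depth $t$, so we can choose $\xx=x_1,\dots,x_t\in\m$ regular on both summands.
Put $Z=H_{\xx}^t(N)$ and $L=H_{\xx}^t(K)$.
The long exact sequences attached to
$$
0\to AN^a\to N^b\to X\otimes N\to0,\qquad 0\to K\to N^a\to AN^a\to0
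$$
show that $H_{\xx}^i(AN^a)=H_{\xx}^i(K)=0$ for $i<t$, that $H_{\xx}^t(AN^a)$ embeds in $Z^b$, and that
$$
L=\Ker(Z^a\xrightarrow{A}Z^b).
$$
In particular, the sequences
$$
0\to N\to C^1(N)\to\cdots\to C^t(N)\to Z\to0,\qquad
0\to K\to C^1(K)\to\cdots\to C^t(K)\to L\to0
$$
are exact.
For $y\in\m$ we have $k_y=0$, and $X_y$ is projective over $R_y$.
Since Ext commutes with localization, $\Ext^{\ge0}(k,C^p(N))=0$ and $\Ext^{>0}(X,C^p(K))=0$ for $p\ge1$.
Dimension shifting now gives
$$
\Hom(k,Z)\cong\Ext^t(k,N)\ne0,\qquad \Ext^1(X,L)\cong\Ext^{t+1}(X,K).
$$
We may therefore regard $k$ as a submodule of $Z$, and we must show that $\Ext^1(X,L)\ne0$.

(2) The submodule $U=AR^a$ of $R^b$ is nonzero, so there is a surjection $f:U\to k\subseteq Z$.
Let $e_1,\dots,e_a$ be the standard basis of $R^a$, and choose $i$ with $f(Ae_i)\ne0$.
Let $\varphi:U\to Z^a$ be the map whose $i$th component is $f$ and whose other components are zero.
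The entries of $A$ annihilate $k$, so $\varphi$ takes values in $L$.

Suppose that $\Ext^1(X,L)=0$.
As $X=R^b/U$, the map $\varphi$ extends to a map $R^b\to L\subseteq Z^a$.
This is given by an $a\times b$ matrix $B$ with entries in $Z$.
The columns of $B$ lie in $L$, which says that $AB=0$.
The $j$th column of $BA$ is $\varphi(Ae_j)$, so the only nonzero diagonal entry of $BA$ is $f(Ae_i)$.
We arrive at the contradiction
\[
0\ne f(Ae_i)=\trace(BA)=\sum_{p,q}A_{qp}B_{pq}=\trace(AB)=0.\qedhere
\]
\end{proof}

\section{Criteria for projectivity}

We now apply Proposition \ref{key} to the two matrices mentioned in the Introduction.
In the two theorems of this section, $d\ge2$ and $n\ge1$ are integers and $R$ is any ring with $\dim R\le d$.
Their hypotheses are preserved by localization.
If $M$ is not projective, we can thus localize at a prime that is minimal among those where $M$ is not free.
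So in a proof by contradiction we may assume:
\begin{equation}\tag{$\ast$}\label{red}
\text{$R$ is local, and $M$ is nonfree but locally free on the punctured spectrum.}
\end{equation}
In this situation $(F,\partial)$ denotes a minimal free resolution of $M$.

\begin{thm}\label{first}
Let $M,N$ be $R$-modules with $\supp N=\spec R$, and assume that $\pd_{R_\p}M_\p<\infty$ whenever $\depth_{R_\p}N_\p\le n$.
If $\Ext_R^i(M,N)=0$ for $1\le i\le d$ and $\Ext_R^j(M^\ast,\Hom_R(M,N))=0$ for $n\le j\le d-1$, then $M$ is projective.
\end{thm}

\begin{proof}
Assume \eqref{red}.
Remark \ref{facts}(2) shows that $\pd M=\infty$, so $t=\depth N$ satisfies $n<t\le d$.
Let $A$ be a matrix of $\partial_1^\ast:F_0^\ast\to F_1^\ast$, which is nonzero and has entries in $\m$.
In the notation of Proposition \ref{key} we have $K=\Hom(M,N)$ and an exact sequence
\begin{equation}\label{transpose}
0\to M^\ast\to F_0^\ast\to F_1^\ast\to X\to0.
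\end{equation}
At a nonmaximal prime the presentation $F_1\to F_0\to M\to0$ splits, so $X$ is free there.
The module $X\otimes N$ is the cokernel of $\Hom(F_0,N)\to\Hom(F_1,N)$.
As $\Ext^i(M,N)=0$ for $1\le i\le t$, the sequence
$$
0\to X\otimes N\to\Hom(F_2,N)\to\cdots\to\Hom(F_{t+1},N)
$$
is exact, and hence $\depth(X\otimes N)\ge t$.
Since $t\ge2$, Proposition \ref{key} and \eqref{transpose} give
$$
0\ne\Ext^{t+1}(X,K)\cong\Ext^{t-1}(M^\ast,\Hom(M,N)).
$$
This is impossible because $n\le t-1\le d-1$.
\end{proof}

For the second theorem we need the usual way of moving self-extensions along a resolution.

\begin{lem}\label{shift}
Let $Y_s$ be the $s$th syzygy in a resolution $G$ of $Y=Y_0$ by finite free modules, and let $j\ge1$.
If $\Ext_R^i(Y,R)=0$ for $j\le i\le j+s$, then $\Ext_R^j(Y,Y)\cong\Ext_R^j(Y_s,Y_s)$.
\end{lem}

\begin{proof}
For $0\le l<s$, the exact sequence $0\to Y_{l+1}\to G_l\to Y_l\to0$ gives $\Ext^{j+l}(Y,Y_l)\cong\Ext^{j+l+1}(Y,Y_{l+1})$.
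Hence $\Ext^j(Y,Y)\cong\Ext^{j+s}(Y,Y_s)\cong\Ext^j(Y_s,Y_s)$.
\end{proof}

\begin{thm}\label{second}
Let $M$ be an $R$-module such that $\pd_{R_\p}M_\p<\infty$ whenever $\depth R_\p\le n$, and such that $\Ext_R^j(M,M)=0$ for $n\le j\le d-1$.
Suppose that for some $0\le r\le d+2$ one has $\Ext_R^i(M,R)=0$ for $1\le i\le 2d+1-r$ and $\Ext_R^i(\tr M,R)=0$ for $1\le i\le r$.
Then $M$ is projective.
\end{thm}

\begin{proof}
(1) Let $r=0$, and assume \eqref{red}.
Remark \ref{facts}(2) shows that $\pd M=\infty$, so $t=\depth R$ satisfies $n<t\le d$.
Take $N=R$, and let $A$ be a matrix of $\partial_{t+1}$, which is nonzero and has entries in $\m$.
Then $X=\syz^tM$ has depth at least $t$ and is locally free on the punctured spectrum, and $K=\syz^{t+2}M=\syz^2X$.
Proposition \ref{key}, and Lemma \ref{shift} with $j=t-1\ge1$ and $s=t+2$, give
$$
0\ne\Ext^{t+1}(X,K)\cong\Ext^{t-1}(K,K)\cong\Ext^{t-1}(M,M).
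$$
Again this is impossible because $n\le t-1\le d-1$.

(2) Let $r>0$; we reduce to (1).
Take any resolution $F$ of $M$ by finite free modules.
Extend $F_0^\ast\to F_1^\ast$ to a resolution $P$ of $\tr M$ by finite free modules, with $P_0=F_1^\ast$ and $P_1=F_0^\ast$.
Splicing $F$ with $P^\ast$ produces a complex
$$
G=(\cdots\to F_2\to F_1\to F_0\to P_2^\ast\to\cdots\to P_{r+1}^\ast\to0),
$$
in which $G_0=P_{r+1}^\ast$ and $G_r=F_0$.
Since $\Ext^i(\tr M,R)=0$ for $1\le i\le r$, this is a free resolution of $Y=H_0(G)$, and its $r$th syzygy is $M$.
In particular $Y_\p$ has finite projective dimension whenever $M_\p$ does.

In degrees $0$ to $r+1$ the complex $G^\ast$ is $P_{r+1}\to\cdots\to P_0$, so $\Ext^i(Y,R)=0$ for $1\le i\le r$.
Also $\Ext^{r+i}(Y,R)\cong\Ext^i(M,R)$ for $i\ge1$.
Thus $\Ext^i(Y,R)=0$ for $1\le i\le 2d+1$.
For $n\le j\le d-1$ we have $j+r\le 2d+1$, so Lemma \ref{shift} gives $\Ext^j(Y,Y)\cong\Ext^j(M,M)=0$.
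By (1) the module $Y$ is projective, and hence so is its syzygy $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\depth R_\p=\height\p$ for every prime $\p$, and in case (1) also $\depth_{R_\p}N_\p=\height\p$.
So (1) is a case of Theorem \ref{first}, and (2) is a case of Theorem \ref{second}.
\end{proof}

The next corollary is due to Kimura \cite{K}; for Cohen--Macaulay rings it is \cite[Corollary 1.3]{KOT}.
Recall that $(\mathrm{S}_2)$ means $\depth R_\p\ge\min\{2,\height\p\}$ for all primes $\p$.

\begin{cor}\label{arc}
Let $R$ satisfy $(\mathrm{S}_2)$.
If the Auslander--Reiten conjecture holds for $R_\p$ whenever $\height\p\le1$, then it holds for $R$ and for $R_\p$ at every prime $\p$.
In particular, it holds for all normal rings.
\end{cor}

\begin{proof}
The assumptions pass to each $R_\p$ and projectivity is a local property, so we may assume that $R$ is local.
Let $\Ext^{>0}(M,M\oplus R)=0$.
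If $\depth R_\p\le1$, then $\height\p\le1$, and so $M_\p$ is free.
Theorem \ref{second} with $n=1$, $r=0$ and $d=\max\{2,\dim R\}$ shows that $M$ is free.
A normal ring satisfies $(\mathrm{S}_2)$ and is regular in codimension one, and regular local rings satisfy the conjecture by Remark \ref{facts}(2).
\end{proof}

\begin{rem}
We did not need the tensor product theorem \cite[Theorem 1.1]{KOT}.
For completeness, here is its proof, which is the original one shortened by symmetry.
Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$, and put $(-)^\dag=\Hom_R(-,\omega)$.
This functor is an exact duality on maximal Cohen--Macaulay (MCM) modules \cite[Theorem 3.3.10]{BH}.
Let $g$ be a map between MCM modules.
If $\cok g$ is MCM, then so are $\image g$ and $\Ker g$, and hence so is $\cok(g^\dag)\cong(\Ker g)^\dag$.
The converse holds because $g^{\dag\dag}\cong g$.
Now take $g=\partial\otimes N$, where $\partial$ is a finite free presentation of $M$ and $N$ is MCM.
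We find that $M\otimes N=\cok g$ is MCM if and only if $\tr M\otimes N^\dag=\cok(g^\dag)$ is, which is the theorem.
\end{rem}

We end by relating the argument to earlier work.

\begin{rem}\label{compare}
\begin{enumerate}[(1)]
\item
The case $t=0$ of Proposition \ref{key} is essentially \cite[Proposition 3.3(2)]{KOT}, proved there with trace ideals.
That paper uses only the Tor counterpart of this statement, and asks in \cite[Question 3.7]{KOT} whether the Ext version can serve a similar purpose.
The proof above shows that it can, once infinitely generated coefficients are allowed.
\item
The closest earlier proof is that of \cite[Theorem 2.4]{K}.
It already shifts degrees along a complex whose intermediate terms are invisible to a module that is locally free on the punctured spectrum.
There the complex is a dualizing complex, and the shift ends in a $\Tor_1$.
Step (1) of Proposition \ref{key} applies this idea to the \v{C}ech complex, which exists over every ring and for every $N$.
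The paper \cite{K} treats $N=R$, so it does not cover Theorem \ref{main}(1) for general $N$.
\item
Traces enter this problem in \cite{HL} and in the work of Dao, Eghbali and Lyle \cite[Theorem 3.14]{DEL}, who also use regular sequences and socles.
They use the trace to split $R$ off $\Hom_R(M,M)$, which requires the rank of $M$ to be invertible.
Step (2) of Proposition \ref{key} uses a matrix with a single nonzero diagonal entry in place of the identity, so neither the rank nor the characteristic matters.
\item
The depth estimate for $X\otimes N$ in Theorem \ref{first} is taken from the proof of \cite[Corollary 2.4]{KOT}.
Lemma \ref{shift} is well known; see \cite[Lemma 2.6]{K}.
The complex $G$ in Theorem \ref{second} is the standard construction of Auslander and Bridger \cite{AB}.
In \cite{KOT} and \cite{K}, the criterion for $\Ext_R^j(M,M)$ is obtained by applying the first criterion to the dual of a syzygy, after proving that this syzygy is reflexive.
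Here the two criteria follow independently from Proposition \ref{key}.
\end{enumerate}
\end{rem}

\end{document}
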